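\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bb}{\mathsf{b}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\begin{document}

\title[A short proof of multibubble asymptotics]{A short proof of the multibubble asymptotics for the three-dimensional Brezis--Nirenberg problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of K\"onig and Laurain on the location, profile and rate of blow-up of positive Dirichlet solutions to $-\Delta u+(a+\eps V)u=u^5$ in a bounded domain of $\R^3$. We insert Green's representation formula into the Pohozaev identities. The singular part of the kernel cancels exactly, and the blow-up rate follows from the leading-order profile by dominated convergence. The refined profile is obtained separately, from Gronwall's lemma and an explicit barrier.
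\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded domain with $C^2$ boundary. Along a sequence $\eps\to0^+$, we study classical solutions of
\begin{equation}\label{eq}
-\Delta u_\eps+(a+\eps V)u_\eps=u_\eps^5,\quad u_\eps>0\ \text{ in }\Omega,\qquad u_\eps=0\ \text{ on }\partial\Omega .
\end{equation}
The functions $a,V\in C^1(\Omega)$ are H\"older continuous on $\overline\Omega$, and $-\Delta+a$ is coercive. We write $G_a$ for the Dirichlet Green's function of $-\Delta+a$. Its regular part and the Robin function are
\[
H_a(x,y):=\frac1{4\pi|x-y|}-G_a(x,y),\qquad \phi_a(x):=H_a(x,x).
\]

Problem \eqref{eq} goes back to Brezis and Nirenberg \cite{BN}, and the question of how fast its solutions blow up to Brezis and Peletier \cite{BP}. For one bubble in dimension at least four, Rey \cite{Rey} and Han \cite{Han} expressed the rate through the value of the Robin function at the concentration point. In dimension three this value is zero, see Druet \cite{Druet}, so the rate is decided by a term of higher order. Frank, K\"onig and Kova\v r\'ik \cite{FKK} computed that term for one bubble.

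For arbitrary sequences, the analysis of Li and Zhu \cite{LZ} and of Druet and Laurain \cite{DL} shows that only finitely many bubbles form, at distinct interior points. Starting from this fact, K\"onig and Laurain \cite{KL} found the refined profile and the rate for any number of bubbles. Solutions with several bubbles were constructed by Musso and Salazar \cite{MS}; see \cite{LVWW} for recent constructions which include the rate.

The proof in \cite{KL} reaches the rate through the refined profile. It uses two blow-up arguments by contradiction, each with four regimes, a classification of the polynomially growing solutions of the linearized equation, and an explicit formula for the first correction to the bubble. The proof below has the same starting point and needs none of these steps.

\section{Main result}

Let $\Omega^n_*$ be the set of $n$-tuples $\bm x=(x_1,\dots,x_n)$ of distinct points of $\Omega$. Let $M_a(\bm x)$ be the symmetric matrix with diagonal entries $\phi_a(x_i)$ and off-diagonal entries $-G_a(x_i,x_j)$, and let $\rho_a(\bm x)$ be its lowest eigenvalue. Put
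\[
B(y):=\Big(1+\frac{|y|^2}3\Big)^{-1/2},\quad B_{\mu,p}(x):=\mu^{-1/2}B\Big(\frac{x-p}\mu\Big),\quad L:=-\Delta-5B^4 .
\]
Let $w_0,w_2$ be the solutions on $[0,\infty)$, regular at $r=0$, of the linear equations
\begin{align*}
w_0''+\tfrac2rw_0'+5B^4w_0&=B,& w_0(0)&=0,\\
w_2''+\tfrac6rw_2'+5B^4w_2&=0,& w_2(0)&=1 .
\end{align*}
The correction functions of \cite{KL} are
\[
W_{jk}(y):=w_2(|y|)\,y_jy_k\quad(j\ne k),\qquad
W_{jj}(y):=w_2(|y|)\Big(\frac{y_j^2}2-\frac{|y|^2}6\Big)+w_0(|y|).
\]
They contain only spherical harmonics of degrees $0$ and $2$. Since $w_0(r)=r^2/6+o(r^2)$, they satisfy
\begin{equation}\label{W}
\begin{aligned}
LW_{jk}&=0,& W_{jk}(y)&=y_jy_k+o(|y|^2)\quad(j\neq k),\\
LW_{jj}&=-B,& W_{jj}(y)&=\tfrac12y_j^2+o(|y|^2)
\end{aligned}
\end{equation}
as $y\to0$. Nothing else about them will be used.

\begin{theorem}[K\"onig--Laurain]\label{main}
Let $(u_\eps)$ solve \eqref{eq}, with $\|u_\eps\|_\infty\to\infty$. Along a subsequence there are $n\ge1$ and critical points $x_{1,\eps},\dots,x_{n,\eps}$ of $u_\eps$, with $\mu_{i,\eps}:=u_\eps(x_{i,\eps})^{-2}\to0$, which have the following properties.
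\begin{enumerate}[(i)]
\item \textbf{Concentration points.} The tuples $\bm x_\eps=(x_{i,\eps})_i$ converge to some $\bm x_0=(x_{i,0})_i\in\Omega^n_*$ with $\rho_a(\bm x_0)=0$ and $\nabla\rho_a(\bm x_0)=0$. The matrix $M_a(\bm x_0)$ is positive semidefinite. Its kernel is spanned by the vector $\bm\Lambda$ with entries $\Lambda_i=\lim(\mu_{i,\eps}/\mu_{1,\eps})^{1/2}\in(0,\infty)$.

\item \textbf{Global asymptotics.} Uniformly outside any neighborhood of the points $x_{i,0}$,
\[
\mu_{1,\eps}^{-1/2}u_\eps\to\mathcal G:=4\pi\sqrt3\sum_i\Lambda_iG_a(x_{i,0},\cdot).
\]

\item \textbf{Refined local asymptotics.} Set $B_{i,\eps}:=B_{\mu_{i,\eps},x_{i,\eps}}$ and
\[
W_{i,\eps}(x):=\sum_{j\le k}\partial_{jk}(u_\eps-B_{i,\eps})(x_{i,\eps})\,W_{jk}\Big(\frac{x-x_{i,\eps}}{\mu_{i,\eps}}\Big).
\]
On a ball of fixed radius around $x_{i,\eps}$, for each $\nu\in(0,1)$,
\[
|u_\eps-B_{i,\eps}-\mu_{i,\eps}^2W_{i,\eps}|\lesssim\mu_{i,\eps}^{\frac12-\nu}|x-x_{i,\eps}|^{2+\nu}.
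\]

\item \textbf{Blow-up rate.} Suppose that \textbf{(a)} $\rho_a$ is $C^2$ at $\bm x_0$ with positive definite Hessian, or that \textbf{(b)} $\rho_a$ is real-analytic near $\bm x_0$. Then
\begin{equation}\label{rate}
\lim_{\eps\to0}\eps\,u_\eps(x_{i,\eps})^2=12\pi^2\sqrt3\,\Lambda_i^{-2}\,\frac{\sum_ja(x_{j,0})\Lambda_j^4}{\int_\Omega V\mathcal G^2\diff x},
\end{equation}
unless numerator and denominator both vanish. If only the denominator vanishes, the limit is $+\infty$.
\end{enumerate}
\end{theorem}

\begin{remarks}
\begin{enumerate}[(a)]
\item H\"older continuity up to the boundary serves only to quote the compactness result, Proposition \ref{compact}. From there on we use only $a,V\in C(\overline\Omega)\cap C^1(\Omega)$, which is less than in \cite{KL}. Thus we recover everything that \cite{KL} deduces from that proposition.

The abstract of \cite{KL} speaks of smooth $a$ and $V$, while its standing assumptions ask only for continuity at $\partial\Omega$. In that generality both Proposition \ref{compact} and part (i) fail, as Appendix \ref{appC} shows. Some extra condition at the boundary is therefore unavoidable.

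\item In \cite{KL} the sum in (iii) is written $\sum_{j,k}$. Each unordered pair has to be counted once, since the Hessian of the remainder is required there to vanish at $x_{i,\eps}$.

\item The main simplification is Proposition \ref{expansions}. In \cite{KL} the equation is tested against $G_a(x_{i,\eps},\cdot)$, whose singularity makes the correction $W_{i,\eps}$ contribute to the rate. In our identities the singularity cancels whatever the shape of $u_\eps$. We also weight the points by the exact local integrals of $u_\eps^5$, so these never have to be expanded beyond leading order. As a result, (i), (ii) and (iv) do not depend on (iii), or on any property of $L$.

\item Several ingredients come from earlier work. Pohozaev identities for integral equations are used in blow-up analysis by Jin, Li and Xiong \cite{JLX}. The matrix $M_0$ appears in \cite{BLR}, and Lemma \ref{green} is a variant of the expansion of $H_a$ in \cite[Appendix B]{FKK}. The separate treatment of low and high spherical harmonics in Lemma \ref{linear} is a standard device, see \cite{CHS,MP}. Subsections \ref{matrix} and \ref{end} follow the plan of \cite{FKK,KL}, which is to control $\rho_a$ by its gradient. In case (b) we do this with the inequality of \L ojasiewicz \cite{Loj}.
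\end{enumerate}
\end{remarks}

\subsection{Structure of the paper}
Section \ref{local} recalls the compactness result and proves (iii). Section \ref{proof} proves (i), (ii) and (iv). Each of them uses one lemma on a linear problem, proved in Appendices \ref{appA} and \ref{appB} respectively. Appendix \ref{appC} is not part of the proof.

\subsection{Notation}
We write $D_r(p)$ for the open ball with center $p$ and radius $r$, and $D_r:=D_r(0)$. The constants in $\lesssim$ and $O(\cdot)$ are independent of the space variables and of $\eps$, which is always small. The gradients of a kernel in its two arguments are $\nabla_1$ and $\nabla_2$. The exponent $\nu\in(0,1)$ is arbitrary, and constants may depend on it.

\section{Asymptotic analysis of $u_\eps$}\label{local}

Like \cite{KL}, we take the following result from the literature. It is due to Druet and Laurain \cite{DL}, who wrote it for nonnegative limit potentials. For the present setting see \cite[Proposition B.1]{KL2}.

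\begin{proposition}\label{compact}
Let $(u_\eps)$ solve \eqref{eq}, with $\|u_\eps\|_\infty\to\infty$. Along a subsequence there are critical points $x_{1,\eps},\dots,x_{n,\eps}$ of $u_\eps$, converging to distinct points $x_{i,0}\in\Omega$, such that
\begin{enumerate}[(1)]
\item $\mu_{i,\eps}:=u_\eps(x_{i,\eps})^{-2}\to0$ and $(\mu_{i,\eps}/\mu_{1,\eps})^{1/2}\to\Lambda_i\in(0,\infty)$;
\item $\mu_{i,\eps}^{1/2}u_\eps(x_{i,\eps}+\mu_{i,\eps}\,\cdot)\to B$ locally uniformly in $\R^3$;
\item $u_\eps\lesssim\sum_iB_{i,\eps}$ in $\Omega$.
\end{enumerate}
\end{proposition}

We now drop the index $\eps$ from $u$, $x_i$ and $\mu_i$, and we set $\mu:=\mu_1$ and $h:=a+\eps V$. Fix $\delta>0$ such that the balls $D_{3\delta}(x_{i,0})$ are disjoint and contained in $\Omega$. Put $\bb_i:=D_\delta(x_i)$ and $U_i(y):=\mu_i^{1/2}u(x_i+\mu_iy)$. The proposition gives
\begin{equation}\label{dom}
U_i\to B,\qquad U_i\lesssim B\ \text{ for }|y|\le\delta/\mu_i,\qquad u\lesssim\mu^{1/2}\ \text{ on }\Omega\setminus\textstyle\bigcup_j\bb_j .
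\end{equation}

Part (iii) follows from two applications of the next lemma. Let $\Pi_k$ be the orthogonal projection of $L^2(\mathbb S^2)$ onto the spherical harmonics of degree greater than $k$.

\begin{lemma}\label{linear}
Let $k\in\{1,2\}$ and $k<\tau<k+1$. Suppose that $v\in C^2(\overline{D_R})$ vanishes at $0$ together with its derivatives of order at most $k$, and that
\[
|Lv|\le A|y|^{\tau-2}\ \text{ in }D_R,\qquad\|\Pi_kv(R\,\cdot)\|_{L^2(\mathbb S^2)}\le AR^\tau .
\]
Then $|v|\le CA|y|^\tau$ in $D_{R/2}$, where $C$ depends only on $\tau$.
\end{lemma}

\subsection{A first bound}
Fix $i$ and put $R:=\delta/\mu_i$, $\tilde h(y):=h(x_i+\mu_iy)$ and $\varphi:=U_i-B$. Then $\varphi(0)=0$ and $\nabla\varphi(0)=0$. By \eqref{dom} we have $\|\varphi\|_\infty:=\sup_{D_R}|\varphi|\to0$ and
\begin{equation}\label{phi}
L\varphi=-\mu_i^2\tilde hU_i+(U_i^5-B^5-5B^4\varphi)=-\mu_i^2\tilde hU_i+O(B^3\varphi^2).
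\end{equation}
The number $X:=\sup_{D_R}|y|^{-1-\nu}|\varphi|$ is finite, and \eqref{phi} gives
\[
|L\varphi|\lesssim(\mu^2+\|\varphi\|_\infty X)\,|y|^{\nu-1}.
\]
For $R/2\le|y|\le R$ we have $|\varphi|\lesssim\mu\lesssim\mu^2|y|^{1+\nu}$. Hence Lemma \ref{linear} with $k=1$ yields $X\lesssim\mu^2+\|\varphi\|_\infty X$. Absorbing the last term, we get
\begin{equation}\label{first}
|\varphi|\lesssim\mu^2|y|^{1+\nu}\quad\text{in }D_R .
\end{equation}

\subsection{The refined bound}
Let $Z:=\sum_{j\le k}\partial_{jk}\varphi(0)W_{jk}$ and $q:=\varphi-Z$. By \eqref{W}, $q$ vanishes at $0$ with its first and second derivatives, and $LZ=-\Delta\varphi(0)B$. Evaluating \eqref{phi} at $0$ gives $\Delta\varphi(0)=\mu_i^2\tilde h(0)$. Therefore
\[
Lq=-\mu_i^2(\tilde h-\tilde h(0))B-\mu_i^2\tilde h\varphi+O(B^3\varphi^2).
\]
Using \eqref{first} and $\mu|y|\lesssim1$, we find
\[
|Lq|\lesssim\mu^3|y|B+\mu^4|y|^{1+\nu}+\mu^4|y|^{2+2\nu}B^3\lesssim\mu^3|y|^\nu .
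\]
Since $\Pi_2Z=0$, we have $\|\Pi_2q(R\,\cdot)\|_{L^2}\le\|\varphi(R\,\cdot)\|_{L^2}\lesssim\mu\lesssim\mu^3R^{2+\nu}$. Lemma \ref{linear} with $k=2$ gives $|q|\lesssim\mu^3|y|^{2+\nu}$ in $D_{R/2}$. Finally,
\[
(u-B_{i,\eps}-\mu_i^2W_{i,\eps})(x)=\mu_i^{-1/2}q\Big(\frac{x-x_i}{\mu_i}\Big),
\]
so part (iii) holds on $D_{\delta/2}(x_i)$. \qed

\section{Proof of Theorem \ref{main}}\label{proof}

From Section \ref{local} we use only Proposition \ref{compact} and its consequence \eqref{dom}.

\subsection{The main expansions}
By coercivity, $G_h$ is symmetric and $0<G_h(x,y)\lesssim|x-y|^{-1}$. The resolvent identity
\[
(G_a-G_h)(x,y)=\eps\int_\Omega G_a(x,z)V(z)G_h(z,y)\diff z
\]
shows that $G_a-G_h=O(\eps)$. Inserting this back, we get, uniformly on $\Omega\times\Omega$,
\begin{equation}\label{resolvent}
(H_h-H_a)(x,y)=\eps\int_\Omega V\,G_a(x,\cdot)G_a(y,\cdot)\diff z+O(\eps^2).
\end{equation}

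\begin{lemma}\label{green}
The kernel $S_h(x,y):=H_h(x,y)+\frac{h(y)}{8\pi}|x-y|$ belongs to $C^1(\Omega\times\Omega)$. On compact subsets of $\Omega\times\Omega$, uniformly for small $\eps\ge0$, the gradient $\nabla_1S_h$ is bounded in $C^{0,\nu}$, and
\[
\nabla_2S_h(x,y)=\nabla_1S_h(y,x)+O(|x-y|),\qquad\nabla_1S_h=\nabla_1S_a+O(\eps).
\]
\end{lemma}

It follows that $\nabla\phi_h(x)=2\nabla_1S_h(x,x)$. Away from the diagonal, $\nabla_1G_h$ is locally bounded in $C^{0,\nu}$, and by symmetry so is $\nabla_2G_h$. Moreover,
\begin{equation}\label{MhMa}
M_h=M_a+O(\eps)\quad\text{in }C^1_{\rm loc}(\Omega^n_*).
\end{equation}

Let $\sigma_j$ be the measure $u^5\diff x$ restricted to $\bb_j$. Under the substitution $x=x_j+\mu_jy$ it becomes $\mu_j^{1/2}U_j^5\diff y$. Since $|y|^sB^5$ is integrable for $0\le s<2$, \eqref{dom} and dominated convergence give
\begin{gather}
\alpha_j:=\mu^{-1/2}\sigma_j(\bb_j)\to4\pi\sqrt3\,\Lambda_j,\label{mass}\\
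\int(x-x_j)\diff\sigma_j=o(\mu^{3/2}),\qquad\int|x-x_j|^s\diff\sigma_j\lesssim\mu^{\frac12+s}\quad(0\le s<2),\label{moments}\\
\iint|x-y|\diff\sigma_j(x)\diff\sigma_j(y)=\big(48\sqrt3\,\pi^3+o(1)\big)\mu_j^2 .\label{double}
\end{gather}
Here we used $\int yB^5\diff y=0$ and the two integrals in Lemma \ref{integrals}. Write $\bm\alpha:=(\alpha_1,\dots,\alpha_n)$.

\begin{proposition}\label{expansions}
For every $i$, and every first-order partial derivative $\partial$ with respect to $\bm x$,
\begin{align}
\alpha_i\,\big(M_h(\bm x_\eps)\bm\alpha\big)_i&=\big(12\pi^2\sqrt3\,a(x_{i,0})\Lambda_i^4+o(1)\big)\mu,\label{E1}\\
\langle\bm\alpha,\partial M_h(\bm x_\eps)\bm\alpha\rangle&=O(\mu^\nu).\label{E2}
\end{align}
\end{proposition}

\begin{proof}
Fix $i$ and let $T:=(x-x_i)\cdot\nabla+\frac12$. We have $6u^5\nabla u=\nabla(u^6)$ and $6u^5Tu=\operatorname{div}((x-x_i)u^6)$, and $u^6\lesssim\mu^3$ on $\partial\bb_i$. Thus
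\begin{equation}\label{poho}
\int\nabla u\diff\sigma_i=O(\mu^3),\qquad\int Tu\diff\sigma_i=O(\mu^3).
\end{equation}
For $x\in\bb_i$ we split the formula $u(x)=\int_\Omega G_h(x,y)u(y)^5\diff y$ as
\begin{equation}\label{split}
u(x)=P(x)-\sum_j\int K_{ij}(x,y)\diff\sigma_j(y)+e(x),
\end{equation}
where
\begin{gather*}
P(x):=\int\Big(\frac1{4\pi|x-y|}+\frac{h(x_i)}{8\pi}|x-y|\Big)\diff\sigma_i(y),\\
K_{ii}(x,y):=H_h(x,y)+\frac{h(x_i)}{8\pi}|x-y|,\qquad K_{ij}:=-G_h\quad(j\ne i),
\end{gather*}
and $e$ is the integral over $\Omega\setminus\bigcup_j\bb_j$. We insert the three parts of \eqref{split} into \eqref{poho}.

\emph{The term $e$.} By \eqref{dom}, both $e$ and $(-\Delta+h)e$ are $O(\mu^{5/2})$ in $\Omega$. By interior estimates, so is $\nabla e$ in $\bb_i$. Hence $e$ contributes $O(\mu^3)$ to both integrals.

\emph{The term $P$.} For $s=\pm1$,
\[
(\nabla_x+\nabla_y)|x-y|^s=0,\qquad(T_x+T_y)|x-y|^s=(s+1)|x-y|^s .
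\]
Each term here is integrable against $\sigma_i\otimes\sigma_i$, because $\sigma_i$ has a bounded density. When we symmetrize in $x$ and $y$, the Newtonian kernel therefore drops out of both integrals. We obtain $\int\nabla P\diff\sigma_i=0$ and, by \eqref{double},
\[
\int TP\diff\sigma_i=\frac{h(x_i)}{8\pi}\iint|x-y|\diff\sigma_i\diff\sigma_i=\big(6\pi^2\sqrt3\,a(x_{i,0})\Lambda_i^4+o(1)\big)\mu^2 .
\]

\emph{The terms $K_{ij}$.} Let $m_{ij}$ be the entries of $M_h(\bm x_\eps)$. Define the bounded vectors $\xi_{ii}:=\frac12\nabla\phi_h(x_i)$ and $\xi_{ij}:=-\nabla_1G_h(x_i,x_j)$ for $j\neq i$. On $\bb_i\times\bb_j$, with $d:=|x-x_i|+|y-x_j|$, Lemma \ref{green} gives
\begin{align*}
K_{ij}&=m_{ij}+\xi_{ij}\cdot(x-x_i)+\xi_{ji}\cdot(y-x_j)+O(d^{1+\nu}),\\
\nabla_xK_{ij}&=\xi_{ij}+O(d^\nu).
\end{align*}
For $j=i$ we used that $K_{ii}-S_h=\frac{h(x_i)-h(y)}{8\pi}|x-y|$ is $O(d^2)$, with $x$-gradient $O(d)$. Thus $T_xK_{ij}$ is the sum of $\frac12m_{ij}$, a linear function of $(x-x_i,y-x_j)$ with bounded coefficients, and $O(d^{1+\nu})$. By \eqref{moments},
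\begin{align*}
\iint T_xK_{ij}\diff\sigma_i(x)\diff\sigma_j(y)&=\tfrac12\mu\,m_{ij}\alpha_i\alpha_j+o(\mu^2),\\
\iint\nabla_xK_{ij}\diff\sigma_i(x)\diff\sigma_j(y)&=\mu\,\xi_{ij}\alpha_i\alpha_j+O(\mu^{1+\nu}).
\end{align*}

The second relation in \eqref{poho} is now \eqref{E1}. The first one reads $\sum_j\xi_{ij}\alpha_i\alpha_j=O(\mu^\nu)$. This sum is half the gradient of $\bm x\mapsto\langle\bm\alpha,M_h(\bm x)\bm\alpha\rangle$ with respect to the $i$-th point, taken at $\bm x_\eps$. This proves \eqref{E2}.
\end{proof}

\subsection{The matrix $M_a$ and its lowest eigenvalue}\label{matrix}
Put $\eta:=\eps+\mu$ and
\[
\mathcal A:=12\pi^2\sqrt3\sum_ja(x_{j,0})\Lambda_j^4,\qquad\mathcal Q:=\int_\Omega V\mathcal G^2\diff x .
\]

\begin{lemma}\label{rho}
The matrix $M_a(\bm x_0)$ is positive semidefinite with kernel $\R\bm\Lambda$. The function $\rho_a$ is $C^1$ near $\bm x_0$, and
\begin{align}
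|\nabla\rho_a(\bm x_\eps)|&\lesssim\eta^\nu,\label{grad}\\
48\pi^2|\bm\Lambda|^2\rho_a(\bm x_\eps)&=\mathcal A\mu-\mathcal Q\eps+o(\eta).\label{balance}
\end{align}
\end{lemma}

\begin{proof}
Let $M:=M_a(\bm x_\eps)$. By \eqref{MhMa}, \eqref{mass} and \eqref{E1}, we have $|M\bm\alpha|\lesssim\eta$. In the limit, $M_a(\bm x_0)\bm\Lambda=0$. Using this to eliminate the diagonal entries, we find for all $\bm z\in\R^n$
\[
\langle\bm z,M_a(\bm x_0)\bm z\rangle=\sum_{i<j}G_a(x_{i,0},x_{j,0})\Lambda_i\Lambda_j\Big(\frac{z_i}{\Lambda_i}-\frac{z_j}{\Lambda_j}\Big)^2 .
\]
This proves the first assertion. So near $\bm x_0$ the eigenvalue $\rho_a$ is simple, hence $C^1$, and the other eigenvalues have a positive lower bound.

Let $\bm v$ be the orthogonal projection of $\bm\alpha$ onto the lowest eigenspace of $M$. Then
\[
|\bm\alpha-\bm v|\lesssim|M(\bm\alpha-\bm v)|\le|M\bm\alpha|\lesssim\eta,
\]
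and so $|\bm v|^2\to48\pi^2|\bm\Lambda|^2$. The formula for the derivative of a simple eigenvalue and \eqref{MhMa} give
\[
|\bm v|^2\partial\rho_a(\bm x_\eps)=\langle\bm v,\partial M_a(\bm x_\eps)\bm v\rangle=\langle\bm\alpha,\partial M_h(\bm x_\eps)\bm\alpha\rangle+O(\eta).
\]
Now \eqref{grad} follows from \eqref{E2}. Next, by \eqref{resolvent},
\begin{align*}
|\bm v|^2\rho_a(\bm x_\eps)&=\langle\bm\alpha,M\bm\alpha\rangle+O(\eta^2)\\
&=\langle\bm\alpha,M_h(\bm x_\eps)\bm\alpha\rangle-\eps\int_\Omega V\Big(\sum_j\alpha_jG_a(x_j,\cdot)\Big)^2\diff x+O(\eta^2).
\end{align*}
The first term is $\mathcal A\mu+o(\mu)$ by \eqref{E1}. The function $\sum_j\alpha_jG_a(x_j,\cdot)$ tends to $\mathcal G$ almost everywhere and is bounded in $L^{5/2}(\Omega)$, so it converges in $L^2(\Omega)$. This gives \eqref{balance}.
\end{proof}

\subsection{Conclusion of the proof}\label{end}
Part (i) follows from Proposition \ref{compact} and Lemma \ref{rho}, on letting $\eps\to0$ in \eqref{grad}. Part (iii) was proved in Section \ref{local}.

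For (ii), fix $r\in(0,\delta/2)$ and let $x\in\Omega$ be at distance at least $2r$ from every $x_{j,0}$. For $y\in D_r(x_{j,0})$, interior gradient estimates for $G_a(x,\cdot)$ give
\[
G_h(x,y)=G_a(x,x_{j,0})+O(\eps+|y-x_{j,0}|),
\]
uniformly in $x$. Outside these balls we have $u^5\lesssim\mu^{5/2}$. Green's formula, \eqref{mass} and \eqref{moments} then yield, uniformly in $x$,
\[
\mu^{-1/2}u(x)=\sum_j\alpha_jG_a(x,x_{j,0})+o(1)=\mathcal G(x)+o(1).
\]

For (iv), we note that either hypothesis provides $\theta\in(0,1)$ such that
\begin{equation}\label{loj}
|\rho_a|^\theta\lesssim|\nabla\rho_a|\quad\text{near }\bm x_0 .
\end{equation}
In case (a) we can take $\theta=\frac12$, because $|\rho_a(\bm x)|\lesssim|\bm x-\bm x_0|^2\lesssim|\nabla\rho_a(\bm x)|^2$. In case (b), \eqref{loj} is the gradient inequality of \L ojasiewicz \cite{Loj}, which holds near any zero of a real-analytic function.

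Choose $\nu\in(\theta,1)$. By \eqref{grad} and \eqref{loj}, $\rho_a(\bm x_\eps)=O(\eta^{\nu/\theta})=o(\eta)$. Hence \eqref{balance} becomes
\[
(\mathcal Q+o(1))\,\eps=(\mathcal A+o(1))\,\mu .
\]
If $\mathcal Q\ne0$, then $\eps/\mu\to\mathcal A/\mathcal Q$. If $\mathcal Q=0\ne\mathcal A$, then $\mu/\eps\to0$, that is, $\eps/\mu\to+\infty$. Since $\eps u(x_i)^2=(\Lambda_i^{-2}+o(1))\,\eps/\mu$, we obtain \eqref{rate}. \qed

\appendix

\section{A weighted estimate for the linearized equation}\label{appA}

\begin{proof}[Proof of Lemma \ref{linear}]
Write $v(r):=v(r\,\cdot)$, and let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mathbb S^2)$. It is enough to prove
\begin{equation}\label{L2}
\|v(r)\|\lesssim Ar^\tau\qquad(0<r\le R).
\end{equation}
Indeed, $5|y|^2B^4\le\frac{15}4$. So the interior $L^2$--$L^\infty$ estimate for $L$ on the annuli $\{r/2<|y|<2r\}$ holds with a scale-invariant constant, and it turns \eqref{L2} into the pointwise bound on $D_{R/2}$.

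\emph{Degrees $\ell\le k$.} Let $Y$ be a normalized spherical harmonic of degree $\ell$, and put $f(r):=r^{-\ell}\langle v(r),Y\rangle$. Then
\[
r^{-2\ell-2}\big(r^{2\ell+2}f'\big)'=-5B^4f+O(Ar^{\tau-\ell-2}).
\]
As $r\to0$ we have $v=o(r^k)$ and $\nabla v=o(r^{k-1})$, so $f\to0$ and $rf'\to0$. We integrate twice from $0$ and use $\int_s^rt^{-2\ell-2}\diff t\le s^{-2\ell-1}$ and $\tau>\ell$. This gives
\[
|f(r)|\le CAr^{\tau-\ell}+\int_0^r5sB(s)^4|f(s)|\diff s .
\]
Since $\int_0^\infty sB^4\diff s<\infty$, Gronwall's lemma yields $|\langle v(r),Y\rangle|\lesssim Ar^\tau$.

\emph{Degrees $\ell>k$.} Put $z(r):=\Pi_kv(r)$, $N(r):=\|z(r)\|$ and $\kappa:=(k+1)(k+2)$. Where $N>0$, we have $NN'=\langle z,z'\rangle$ and $NN''\ge\langle z,z''\rangle$. Also $\langle z,-\Delta_{\mathbb S^2}z\rangle\ge\kappa N^2$. Pairing $Lv$ with $z/N$, we get at such points
\[
\mathcal LN:=-N''-\frac2rN'+\Big(\frac\kappa{r^2}-5B^4\Big)N\le\sqrt{4\pi}\,Ar^{\tau-2}.
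\]
The zeroth-order coefficient of $\mathcal L$ is positive, because $\kappa\ge6>\frac{15}4$. Let $\gamma:=\kappa-\tau(\tau+1)>0$. From $B'=-\frac r3B^3$ one computes
\[
\mathcal L(r^\tau)=(\gamma-5r^2B^4)\,r^{\tau-2},\qquad\mathcal L(r^\tau B^3)=\gamma r^{\tau-2}B^3+2(\tau-1)r^\tau B^5 .
\]
As $r^2B^4\to0$ at infinity, we can fix $K=K(\tau)$ so large that $\beta:=r^\tau(1+KB^3)$ satisfies $\mathcal L\beta\ge\frac\gamma2r^{\tau-2}$ on $(0,\infty)$. For $C=C(\tau)$ large, the function $N-CA\beta$ is nonpositive at $0$ and at $R$, and $\mathcal L(N-CA\beta)\le0$ wherever $N>0$. It therefore has no positive maximum. Hence $N\lesssim Ar^\tau$, which completes the proof of \eqref{L2}.
\end{proof}

\section{Some computations}\label{appB}

\begin{proof}[Proof of Lemma \ref{green}]
All bounds are meant on compact sets. The resolvent identity gives $H_h-H_0=O(1)$, so $H_h$ and $S_h$ are bounded. In the sense of distributions,
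\[
\Delta_xS_h(x,y)=F_h(x,y):=h(x)H_h(x,y)+\frac{h(y)-h(x)}{4\pi|x-y|},
\]
and $F_h$ is bounded. We apply three times the interior estimate
\[
\|v\|_{C^{1,1-3/p}(\omega')}\lesssim\|v\|_{L^\infty(\omega)}+\|\Delta v\|_{L^p(\omega)}\qquad(\omega'\Subset\omega\Subset\Omega,\quad3<p<\infty).
\]

First take $v=S_h(\cdot,y)$ and $p$ large. This bounds $S_h(\cdot,y)$ in $C^{1,\nu}$. In particular $H_h$ is Lipschitz in $x$, and by symmetry also in $y$.

Next take $v=S_h(\cdot,y)-S_h(\cdot,y')$. By the previous step $|v|\lesssim|y-y'|$, and
\[
|F_h(x,y)-F_h(x,y')|\lesssim\min\Big\{1,\frac{|y-y'|}{|x-y|}\Big\}\le\frac{|y-y'|^\nu}{|x-y|^\nu}.
\]
With $3<p<3/\nu$ we get $|\nabla v|\lesssim|y-y'|^\nu$. Hence $\nabla_1S_h$ is bounded in $C^{0,\nu}$ jointly in both variables.

Finally take $v=S_h(\cdot,y)-S_a(\cdot,y)$. By \eqref{resolvent} and $V\in C^1(\Omega)$, both $v$ and $F_h-F_a$ are $O(\eps)$. Hence $\nabla v=O(\eps)$.

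The remaining assertions hold because the function
\[
S_h(x,y)-S_h(y,x)=\frac{h(y)-h(x)}{8\pi}|x-y|
\]
is $C^1$, with gradient $O(|x-y|)$.
\end{proof}

\begin{lemma}\label{integrals}
We have
\[
\int_{\R^3}B^5\diff y=4\pi\sqrt3,\qquad\iint_{\R^3\times\R^3}|x-y|\,B(x)^5B(y)^5\diff x\diff y=48\sqrt3\,\pi^3 .
\]
\end{lemma}

\begin{proof}
The first integral is the flux of $-\nabla B$ at infinity. For the second, the mean of $|x-y|$ over $|y|=s$, with $|x|=r\ge s$, is $r+\frac{s^2}{3r}$. After a dilation by $\sqrt3$, the integral equals $2(4\pi)^23^{7/2}J$, where
\[
J=\iint_{0<s<r}\frac{r^3s^2+\frac13rs^4}{(1+r^2)^{5/2}(1+s^2)^{5/2}}\diff s\diff r .
\]
Integrating the first summand in $s$ and the second in $r$, we find
\[
J=\frac13\int_0^\infty\frac{r^6\diff r}{(1+r^2)^4}+\frac19\int_0^\infty\frac{s^4\diff s}{(1+s^2)^4}=\frac13\cdot\frac{5\pi}{32}+\frac19\cdot\frac\pi{32}=\frac\pi{18}.\qedhere
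\]
\end{proof}

\section{On the hypothesis at the boundary}\label{appC}

This appendix justifies Remark (a). The example iterates the $L^\infty$-instability found by Druet and Laurain \cite[Theorem 2]{DL}, and the two-point construction is modeled on theirs.

\begin{proposition}
Let $\Omega$ be the unit ball and $V=0$. There is $a\in C(\overline\Omega)\cap C^2(\Omega)$ with $\|a\|_\infty\le1$ for which \eqref{eq} has solutions $u_k$ with $\|u_k\|_\infty\to\infty$ and $u_k\to0$ locally uniformly in $\Omega$.
\end{proposition}

\begin{proof}
Call $b\in C^\infty(\overline\Omega)$ admissible if $\|b\|_\infty<1$ and $b=0$ on $\partial\Omega$. Let $b$ be admissible, let $K\subset\Omega$ be a closed ball, and let $\eta>0$. We claim that there are an admissible $b'$ and a positive Dirichlet solution of $-\Delta u+b'u=u^5$ such that $-\Delta+b'-5u^4$ is invertible and
\[
\|b'-b\|_\infty+\|b'-b\|_{C^2(K)}<\eta,\qquad\sup_Ku<\eta,\qquad\sup_\Omega u>1/\eta .
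\]
By the implicit function theorem in $W^{2,4}\cap H^1_0$ and Hopf's lemma, a positive solution with the last two properties then exists for every potential uniformly close to $b'$. Iterate the claim from $b=0$, with balls $K_k\uparrow\Omega$ and with $\eta_k\to0$ so fast that the limit potential $a$ lies in each of these neighborhoods. This gives the proposition.

To prove the claim, we cut $b$ off near $\partial\Omega$ and so assume that $b=0$ in a boundary collar disjoint from $K$. Since $\phi_b=\phi_0+O(1)$ tends to $+\infty$ at $\partial\Omega$, we can fix $p_1$ in the collar with $\phi_b(p_1)>0$. As $p_2$ moves radially from $p_1$ to $\partial\Omega$, the determinant of $M_b(p_1,p_2)$ goes from $-\infty$ to $+\infty$. At a zero, the kernel contains a vector $(\lambda_1,\lambda_2)$ with positive entries. Put $g:=4\pi\sqrt3\sum_i\lambda_iG_b(\cdot,p_i)$ and $r_i:=|x-p_i|$. Near $p_i$ we have $g=\sqrt3\lambda_i/r_i+\psi_i$, where $\psi_i$ is harmonic and $\psi_i(p_i)=0$.

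Fix a small $r_0$. For any $\gamma>0$ there is a logarithmic cutoff $0\le\chi\le1$, supported in $[0,r_0)$ and equal to $1$ near $0$, with $r|\chi'|+r^2|\chi''|\le\gamma$. Let $\tilde g:=g-\sum_i\chi(r_i)\psi_i$. For $0<r_i<r_0$ we have $\tilde g\gtrsim1/r_i$ and $|\Delta\tilde g|\lesssim\gamma/r_i$. Thus $\tilde b:=\Delta\tilde g/\tilde g$ is $b+O(\gamma)$, equals $b$ outside these two balls, and vanishes near the $p_i$.

Let $\zeta_i$ be a cutoff equal to $1$ near $p_i$ and supported where $\chi(r_i)=1$. Set
\[
w:=(1-\zeta_1-\zeta_2)\,\mu^{1/2}\tilde g+\sum_i\zeta_iB_{\lambda_i^2\mu,\,p_i},\qquad b_\mu:=w^4+\frac{\Delta w}w .
\]
Then $b_\mu=0$ near the $p_i$, and $b_\mu=\tilde b+\mu^2\tilde g^4$ off the supports of the $\zeta_i$. In the transition regions, $\mu^{-1/2}w\to\tilde g$ smoothly as $\mu\to0$. Hence $b_\mu\to\tilde b$ in $C^2(\overline\Omega)$, while $\sup_Kw\to0$ and $\sup_\Omega w\to\infty$.

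Finally, $u:=tw$ solves the equation with potential $b':=b_\mu+(t^4-1)w^4$. Its linearization $-\Delta+b_\mu-(1+4t^4)w^4$ is invertible for all $t$ outside a discrete set. The claim follows by choosing $\gamma$ small, then $\mu$ small, and then such a $t$ close to $1$.
\end{proof}

\end{document}
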